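\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Nat}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\cons}{Cons}
\newcommand{\forbh}{\operatorname{Forb}_h}

\title{\bf Homogenizable classes and bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Atserias and Toru\'nczyk gave a necessary condition for a class of finite structures to be homogenizable, and showed that the $(2,3)$-consistent systems of linear equations violate it. They asked whether the locally consistent instances of every template of unbounded width form a non-homogenizable class. We strengthen their condition and answer their question. Where their obstruction needs all colorings of a grid, ours needs one, and it detects classes that theirs misses. Our main result is that, for a template with $d$ elements, $4\le k\le l$ and $l\ge d^3$, the class of $(k,l)$-consistent instances is homogenizable if and only if the template has bounded width. When the width is unbounded, the class does not even have a countable universal structure. The bound $d^3$ is optimal for every $d\ge2$. The same dichotomy holds for all $k\ge2$ once $l\ge2d^3$, which is asymptotically optimal for $k=2$, and it fails for $k=1$.
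\end{abstract}

\section{Introduction}

By Fra\"{\i}ss\'e's theorem, a class of finite structures that is closed under induced substructures and amalgamation has a countable homogeneous limit. Many classes lack amalgamation but acquire it when their members are equipped with finitely many extra relations. These are the \emph{homogenizable} classes. Sufficient conditions for homogenizability were found by Covington~\cite{Cov} and by Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}.

A necessary condition is due to Atserias and Toru\'nczyk \cite[Theorem~3.1]{AT}: the so-called confusing diagrams of a homogenizable class have bounded order. With it they proved that the $(2,3)$-consistent systems of equations over a non-trivial finite Abelian group form a non-homogenizable class, which settled a question from~\cite{AW}. The solvable instances of a finite constraint satisfaction template, on the other hand, always form a homogenizable class. This suggests that homogenizability of the consistent instances characterizes the templates of bounded width, those for which local consistency implies solvability. They obtained this only up to pp-interpretability, and left the statement for arbitrary templates open \cite[Section~4.3]{AT}. Later work showed that homogenizability is undecidable for classes given by arbitrary Datalog programs~\cite{Ryd}, and that constraint satisfaction problems definable in monadic second-order logic have $\omega$-categorical templates~\cite{BKR}. We know of no later progress on the classes of consistent instances.

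We first strengthen the necessary condition (Theorem~\ref{thm:necessary} in Section~\ref{sec:necessary}). A diagram of order $n$ is confusing if, for every $m$, each of the $2^{m^n}$ two-colorings of the grid $[m]^n$ gives rise to a member of the class. We show that one coloring is enough, for instance any coloring with exactly one point of the first color on each axis-parallel line. An example shows that the new condition is strictly stronger, so that the converse of the theorem of~\cite{AT} is false.

In Section~\ref{sec:consistent} we settle the open question (Theorem~\ref{thm:main}). The level of consistency has to grow with the template: every loopless digraph is $(2,3)$-consistent with respect to the triangle, and these digraphs form an amalgamation class. We prove that, for templates with $d$ elements, homogenizability of the $(k,l)$-consistent instances is equivalent to bounded width whenever $k\ge4$ and $l\ge d^3$, or $k\ge2$ and $l\ge2d^3$. The negative half has a much stronger conclusion than was asked for. The class is not described by any $\omega$-categorical structure, and it has no countable universal structure. For the templates of~\cite{AT} we get this conclusion for all $k\ge2$ and $l\ge3$. Section~\ref{sec:optimal} shows that $d^3$ is the exact threshold for $k\ge4$, that the factor two is needed for $k=2$, and that there is no threshold for $k=1$.

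The main proof does not go through confusing diagrams. It uses an infinite circuit with finitely many inputs. The circuit has large girth, so infinitely many of its gates can be given arbitrary values without creating a local inconsistency. Yet a low level of consistency forces two copies of the circuit with the same inputs to agree. Hypergraphs of this kind were used by F\"uredi and Komj\'ath~\cite{FK} to rule out universal graphs, and the comparison of two copies extends the one made for two trees in~\cite{AT}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures.} Signatures are finite and relational, with positive arities. Structures are finite or countable, and the domain of $\str A$ is $A$. A partial homomorphism is a homomorphism defined on an induced substructure. We write $\csp(\str U)$ for the class of finite structures with a homomorphism to $\str U$, and $\forbh(\Gg)$ for the class of finite structures that receive no homomorphism from a member of $\Gg$.

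\paragraph{Homogenizable classes.} A \emph{diagram} is a pair of embeddings $L:\str A\to\str L$ and $R:\str A\to\str R$, where $A$ may be empty. Its \emph{order} is $|A|$. An \emph{amalgam} of it is a structure with embeddings of $\str L$ and $\str R$ that agree on $\str A$. The \emph{free} amalgam is the union of copies of $\str L$ and $\str R$ that meet exactly in $\str A$. An \emph{amalgamation class} is a class of finite structures that is closed under isomorphisms and induced substructures, and contains an amalgam of each of its diagrams. As in~\cite{AT}, a class is \emph{homogenizable} if it consists of the reducts of the members of an amalgamation class. If $\Gg$ is a finite set of finite connected structures, then $\forbh(\Gg)$ is homogenizable~\cite{HN}.

\paragraph{Universal structures.} A structure is \emph{locally in} $\Cc$ if all its finite induced substructures are in $\Cc$. A countable structure $\str U$ is \emph{universal} for $\Cc$ if it is locally in $\Cc$, and every countable structure that is locally in $\Cc$ has a homomorphism to $\str U$. A homogenizable class is the age (the class of finite induced substructures) of an $\omega$-categorical structure, namely a reduct of a Fra\"{\i}ss\'e limit. An $\omega$-categorical structure $\str U$ is universal both for its age and for $\csp(\str U)$, by K\"onig's lemma (see~\cite{BD}).

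\paragraph{Polymorphisms.} A polymorphism of $\str T$ is a homomorphism $p:\str T^j\to\str T$. It is \emph{idempotent} if $p(t,\dots,t)=t$ for all $t$. We call a subset of $T$ \emph{closed} if all idempotent polymorphisms preserve it. Intersections of closed sets are closed, and so are their images under automorphisms. A finite structure is a \emph{core} if all its endomorphisms are automorphisms.

\section{Necessary conditions for homogenizability}\label{sec:necessary}

We recall the setting of~\cite{AT}. Fix a diagram $L:\str A\to\str L$, $R:\str A\to\str R$ of order $n$ whose three structures are in $\Cc$, and which has no amalgam in $\Cc$. Let $\str J=\str A\otimes m$ be the structure on $A\times[m]$ in which a tuple belongs to a relation if its projection to $A$ does. A \emph{spot} is a function $f:A\to[m]$, viewed as the embedding $a\mapsto(a,f(a))$ of $\str A$ into $\str J$. Given a coloring $C$ of the spots by $L$ and $R$, form $\str J^C$ by freely gluing a new copy of $\str L$ or $\str R$ along each spot, as its color indicates. The diagram is \emph{confusing} if $\str J^C\in\Cc$ for all $m$ and all $C$.

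Call a spot \emph{isolated} if it has color $L$ and all spots that differ from it in exactly one coordinate have color $R$. Call the diagram \emph{weakly confusing} if, for some $\varepsilon>0$ and infinitely many $m$, there is \emph{some} coloring $C$ with at least $\varepsilon m^{n-1}$ isolated spots such that $\str J^C\in\Cc$. A confusing diagram is weakly confusing: give $f$ the color $L$ exactly when $m$ divides $\sum_af(a)$.

\begin{theorem}\label{thm:necessary}
Let $r\ge2$. If $\Cc$ is the reduct of an amalgamation class with relations of arity at most $r$, then every weakly confusing diagram for $\Cc$ has order at most $r$.
\end{theorem}

We give two examples before the proof. The first separates the theorem from the one in~\cite{AT}. The non-homogenizability of its class goes back in essence to Macpherson~\cite{Mac}.

\begin{example}\label{ex:vector}
Let $\str V$ be the countably infinite vector space over $\mathbb F_2$ with the relations $x+y=z$ and $x\ne0$, and let $\Cc=\csp(\str V)$. Let $\str A$ consist of $n\ge2$ points with no relations. Using auxiliary points for partial sums, let $\str L$ state that the $n$ points add up to zero, and let $\str R$ state that they do not. For $m$ a power of two, identify $[m]$ with a subspace of $\str V$, and give $f$ the color $L$ exactly when $\sum_af(a)=0$. There are $m^{n-1}$ isolated spots, and $(a,v)\mapsto v$ extends to a homomorphism $\str J^C\to\str V$. As $n$ is arbitrary, $\Cc$ is not homogenizable.

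However, every confusing diagram for $\Cc$ has order $n\le2$. To see this, choose a homomorphism $\str J^C\to\str V$ for each coloring $C$, and record the space of linear dependencies among the images of the $nm$ points of $\str J$. If two colorings give the same space, their homomorphisms agree on $\str J$ up to an automorphism of $\str V$. A spot on which the colorings differ would then give a homomorphism from the free amalgam of the diagram to $\str V$. So the spaces are distinct, and $2^{m^n}\le2^{(nm)^2}$ for all $m$. \qed
\end{example}

The second example shows that the exponent $n-1$ cannot be lowered.

\begin{example}
Let $\str A_n$ consist of points $x_i$, $i\in\mathbb Z_n$, where $n\ge2$. Obtain $\str L_n$ by adding a point $z_{ij}$ and a tuple $P(x_i,x_j,z_{ij})$ for all $i\ne j$. Obtain $\str R_n$ by adding one point $w$ and the tuples $N(x_i,x_{i+1},w)$. Let $\Cc=\forbh(\{\str L_n\cup\str R_n:n\ge2\})$. To homogenize $\Cc$, add a binary relation $E$ containing the projection of $P$ to its first two coordinates, and forbid homomorphisms from each $\str R_n$ with an $E$-clique on the $x_i$. Any two points of such a structure share a tuple, so the resulting class is closed under free amalgams. Thus we can take $r=3$.

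For each $n$, Gowers and Janzer~\cite{GJ} construct graphs on $[m]$ with $m^{n-1-o(1)}$ cliques of size $n$, no two of which share $n-1$ vertices. Give a spot the color $L$ exactly when it enumerates an $n$-clique. All these spots are isolated. A homomorphism from a forbidden structure to $\str J^C$ would cover a spot of color $R$ in which every two points lie in a common spot of color $L$. Such a spot would enumerate a clique, which is absurd. So $\str J^C\in\Cc$, for every $n$. \qed
\end{example}

The proof uses the hypergraph removal lemma~\cite{Gow,RS}, much as it is used for lower bounds in multiparty communication~\cite{LPS}. A \emph{simplex} of an $(n-1)$-uniform hypergraph is an $n$-set all of whose $(n-1)$-subsets are edges. The lemma states that, for fixed $n\ge3$, if such a hypergraph has $N$ vertices and $o(N^n)$ simplices, then all simplices can be destroyed by deleting $o(N^{n-1})$ edges.

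\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Suppose that $n>r$ and $\str J^C\in\Cc$. Expand $\str J^C$ to a member $\str J^+$ of the amalgamation class. The \emph{pattern} of a spot is the expansion of $\str A$ that the spot embeds into $\str J^+$. The number of patterns is bounded independently of $m$. As observed in~\cite{AT}, spots with the same pattern have the same color. Otherwise we could amalgamate the expanded copies of $\str L$ and $\str R$ glued along them, and the reduct would be an amalgam of the diagram in $\Cc$.

Let $S$ be the set of isolated spots with a given pattern. It suffices to show that $|S|=o(m^{n-1})$. Consider the hypergraph on $A\times[m]$ whose edges are the $(n-1)$-subsets of the images of the spots in $S$. Since $n\ge3$, any two points of a simplex lie in an edge, so every simplex is the image of a spot $g$. Since $r\le n-1$, the pattern of $g$ is determined on the $(n-1)$-subsets of $A$, and is therefore the given one. So $g$ has color $L$. It agrees with a member of $S$ in $n-1$ coordinates, and that member is isolated, so it equals $g$.

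Hence the simplices are exactly the images of the spots in $S$. No two of them share an edge, so there are at most $m^{n-1}$, and destroying them takes $|S|$ deletions. The removal lemma gives $|S|=o(m^{n-1})$.
\end{proof}

For classes of consistent instances we use a second condition, which is elementary but also excludes universal structures. Let $(\str I_\sigma)$ be a family of countable structures whose domains contain a common finite set $X$. It is \emph{separated} for $\Cc$ if the following holds: whenever $\str U$ is locally in $\Cc$, and homomorphisms $h:\str I_\sigma\to\str U$ and $h':\str I_\tau\to\str U$ agree on $X$, then $\sigma=\tau$.

\begin{lemma}\label{lem:separated}
If $\Cc$ has a universal structure, then every family of structures that are locally in $\Cc$ and that is separated for $\Cc$ is countable.
\end{lemma}

\begin{proof}
Map each member to the universal structure. The restrictions of these maps to $X$ are distinct, and there are only countably many maps from $X$ to a countable set.
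\end{proof}

\section{Classes of consistent structures}\label{sec:consistent}

\subsection{Local consistency}

A \emph{template} is a finite structure $\str T$. For $1\le k\le l$, a \emph{$(k,l)$-consistent family} on $\str I$ is a non-empty set of partial homomorphisms from $\str I$ to $\str T$, with domains of size at most $l$, that has two properties. It is closed under restrictions, and each member with domain of size at most $k$ extends, within the family, to every larger domain of size at most $l$. If there is such a family, $\str I$ is \emph{$(k,l)$-consistent}.

Let $\cons_{k,l}(\str T)$ be the class of finite $(k,l)$-consistent structures. It is closed under inverse homomorphisms, it shrinks as $k$ and $l$ grow, and it is unchanged if $\str T$ is replaced by a homomorphically equivalent template. By compactness, a countable structure is $(k,l)$-consistent if and only if it is locally in $\cons_{k,l}(\str T)$. The template has \emph{bounded width} if $\cons_{k,l}(\str T)=\csp(\str T)$ for some $k$ and $l$.

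\begin{theorem}\label{thm:main}
Let $\str T$ be a template with at most $d$ elements, where $d\ge2$, and let $k\le l$ satisfy
\begin{equation}\label{eq:range}
k\ge4\text{ and }l\ge d^3,\qquad\text{or}\qquad k\ge2\text{ and }l\ge2d^3.
\end{equation}
Then the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item $\str T$ has bounded width,
\item $\cons_{k,l}(\str T)$ is homogenizable,
\item $\cons_{k,l}(\str T)=\csp(\str U)$ for some $\omega$-categorical structure $\str U$,
\item $\cons_{k,l}(\str T)$ has a universal structure.
\end{enumerate}
\end{theorem}

For a finite Abelian group $G$, let $\str T_G$ be the template of~\cite{AT}. Its elements are the values in $G$ and the triples in $G^3$ with sum zero, and a unary relation marks each of the two sorts. Three binary relations join each triple to its three entries, and there is a unary relation $C_a=\{a\}$ for each $a\in G$.

\begin{theorem}\label{thm:negative}
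Suppose that $\str T$, $k$ and $l$ are as in Theorem~\ref{thm:main} and $\str T$ has unbounded width, or that $\str T=\str T_G$ with $|G|\ge2$, $2\le k\le l$ and $l\ge3$. For every $j$ there is an uncountable family of $(j,j)$-consistent structures that is separated for $\cons_{k,l}(\str T)$. Consequently, no class $\Cc$ with
\[\cons_{j,j}(\str T)\subseteq\Cc\subseteq\cons_{k,l}(\str T)\]
has a universal structure.
\end{theorem}

The last sentence follows from the one before it by Lemma~\ref{lem:separated}. To deduce Theorem~\ref{thm:main} we need the collapse of the width hierarchy.

\begin{theorem}[Barto~\cite{Bar}]\label{thm:barto}
Let $\str T$ have bounded width and let $l\ge3$. If $\str I$ is in $\cons_{2,l}(\str T)$ and no tuple in its relations has more than $l$ distinct entries, then $\str I$ is in $\csp(\str T)$.
\end{theorem}

The statement in~\cite{Bar} is that the $(2,3)$-minimality algorithm refutes all unsolvable instances. The form above follows because that algorithm never discards a member of a $(2,l)$-consistent family on such an $\str I$.

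\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str I^{(l)}$ be $\str I$ without the tuples that have more than $l$ distinct entries. The restrictions of a homomorphism $\str I^{(l)}\to\str T$ form a $(k,l)$-consistent family on $\str I$. If $\str T$ has bounded width, Theorem~\ref{thm:barto} gives the converse, so
\begin{equation}\label{eq:visible}
\cons_{k,l}(\str T)=\{\str I:\str I^{(l)}\in\csp(\str T)\}.
\end{equation}
Expand the members of this class, in all possible ways, by unary relations that describe a homomorphism $\str I^{(l)}\to\str T$. The result is closed under induced substructures and free amalgams, so 1 implies 2. If the class is the age of $\str U$, then it equals $\csp(\str U)$, as it is closed under inverse homomorphisms. By Section~\ref{sec:prelim}, then, 2 implies 3 and 3 implies 4. Finally, 4 implies 1 by Theorem~\ref{thm:negative} with $j=l$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:negative}.

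\subsection{Circuits of large girth}

A \emph{circuit} with $n$ inputs has vertex set $\Nat=\{0,1,\dots\}$ and, for each $z\ge n$, one triple $e_z=(x_z,y_z,z)$, where $x_z$ and $y_z$ are distinct and smaller than $z$. A relation $P\subseteq D^3$ is \emph{flexible} if it is invariant under permutations of its coordinates, and for all $u,v\in D$ there are $w,u',v'$ such that $(u,w,u')$ and $(v,w,v')$ are in $P$. The relation $x+y+z=0$ on an Abelian group is flexible. So is $\{(b,a,a),(a,b,a),(a,a,b)\}$ on $\{a,b\}$, with $w=a$.

\begin{lemma}\label{lem:circuit}
Let $P$ be a flexible relation on a finite set $D\ne\emptyset$, and let $s\ge1$. There are a circuit with some number $n$ of inputs and an infinite set $Z\subseteq\{n,n+1,\dots\}$ with the following property. For every $\sigma:Z\to D$ there is a non-empty family $\Ff_\sigma$ of partial maps from $\Nat$ to $D$, with domains of size at most $s$, such that
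\begin{enumerate}\itemsep=0pt
\item $\Ff_\sigma$ is closed under restrictions,
\item each member extends, within $\Ff_\sigma$, to every larger domain of size at most $s$,
\item each member agrees with $\sigma$ where both are defined, and sends each triple inside its domain to $P$.
\end{enumerate}
\end{lemma}

Large girth is a familiar source of local consistency \cite{FV,CZ}, and our use of minimal unsolvable sets follows width lower bounds for resolution~\cite{BW}.

\begin{proof}
Put $g=3s|D|$ and take $n>2\cdot13^g$. Paths and cycles are taken in the bipartite incidence graph of vertices and triples, and their length is their number of triples. We choose the triples in order, keeping each vertex in at most six triples and all cycles longer than $g$. When $e_z$ is to be chosen, the $z$ earlier vertices carry fewer than $z$ triples. So more than $z/2>13^g$ of them lie in at most five. A ball of radius $g$ has at most $13^g$ vertices, so two of these vertices are at distance greater than $g$. Take them as $x_z$ and $y_z$. Balls are finite in the resulting circuit, so there is an infinite set $Z$ of vertices $z\ge n$ with pairwise distances greater than $g$.

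Fix $\sigma$. For a partial map $f$, call a set $S$ of triples \emph{$f$-solvable} if some map $\Nat\to D$ extends both $f$ and $\sigma$ and sends all triples in $S$ to $P$. Let $\Ff_\sigma$ consist of the maps $f$ with domain of size at most $s$ for which every set of at most $g$ triples is $f$-solvable. Conditions 1 and 3 are clear.

\begin{claim}\label{claim:gap}
Let $f$ have domain of size at most $s$, and let $S$ be a minimal set that is not $f$-solvable. If $|S|\le g$, then $f$ is not empty and $|S|\le3s$.
\end{claim}

\begin{proof}
If $S$ is empty, then $f$ contradicts $\sigma$ and we are done. Otherwise the incidence graph of $S$ is connected, by minimality, and so it is a tree. Call its vertices that lie in $Z$ or in the domain of $f$ \emph{terminals}. At most one lies in $Z$, so there are at most $s+1$. Let $Y$ be the least subtree containing them, or any single vertex if there are none.

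Every triple of $S$ is in $Y$. If not, take one that is farthest from $Y$. Two of its vertices are non-terminals and lie in no other triple of $S$. We can solve the rest of $S$ and then reset these two vertices so as to satisfy this triple too, a contradiction. In particular there are at least two terminals, so $f$ is not empty.

The leaves of $Y$ are terminals, so $Y$ has fewer than $s$ nodes of degree at least three. These nodes and the terminals cut $Y$ into fewer than $2s$ paths. Suppose that one of the paths has two triples in its interior. Then it has two consecutive ones, with vertices $u,w,u'$ and $v,w,v'$, where $u,w,v$ are on the path. The vertices $w,u',v'$ are non-terminals and lie in no further triple of $S$. We can solve the rest of $S$ and then reset $w,u',v'$ by flexibility, again a contradiction. Hence $|S|\le s+2s$.
\end{proof}

By the claim, the empty map is in $\Ff_\sigma$. For condition 2, let $f\in\Ff_\sigma$ have domain of size less than $s$, and let $x$ be outside it. Suppose that none of the maps $f_u=f\cup\{x\mapsto u\}$, $u\in D$, is in $\Ff_\sigma$. By the claim, for each $u$ some set of at most $3s$ triples is not $f_u$-solvable. The union of these sets has at most $g$ triples and is not $f$-solvable, contrary to $f\in\Ff_\sigma$.
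\end{proof}

\subsection{Systems of linear equations}

We start with $\str T_G$, where the argument needs no algebra.

\begin{proof}[Proof of Theorem~\ref{thm:negative} for $\str T_G$]
Apply Lemma~\ref{lem:circuit} to $x+y+z=0$ on $G$, with $s=3j$. For $\sigma:Z\to G$, let $\str I_\sigma$ consist of the vertices and the triples of the circuit, marked by their sorts. Join each triple to its three entries, and put each $z\in Z$ in $C_{\sigma(z)}$. A set of at most $j$ elements of $\str I_\sigma$ involves at most $3j$ vertices. The members of $\Ff_\sigma$ defined on these vertices induce partial homomorphisms to $\str T_G$, and together these form a $(j,j)$-consistent family.

Now let $\Ff$ be a $(2,3)$-consistent family on $\str U$, and let $h:\str I_\sigma\to\str U$ and $h':\str I_\tau\to\str U$ agree on $X=\{0,\dots,n-1\}$. We show by induction on $z$ that every $f\in\Ff$ with domain $\{h(z),h'(z)\}$ is constant. This is trivial for $z<n$.

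For $z\ge n$, extend $f$ to $h(e_z)$, drop $h(z)$, extend to $h'(e_z)$, and drop $h'(z)$. We get a member of $\Ff$ that sends $h(e_z)$ and $h'(e_z)$ to triples $t$ and $t'$ with third entries $f(h(z))$ and $f(h'(z))$. From it we can move in the same way to $h(x_z),h'(x_z)$, or to $h(y_z),h'(y_z)$. By induction, $t$ and $t'$ agree in their first two entries. Both have sum zero, so they agree in the third.

For $z\in Z$ such an $f$ exists, and its values are $\sigma(z)$ and $\tau(z)$. Hence $\sigma=\tau$.
\end{proof}

\subsection{Arbitrary templates}

Let $\str T$ have unbounded width. We may replace it by its core, which has no more elements. We use the following form of the bounded width theorem.

\begin{theorem}[\cite{BK,Val,Sze}]\label{thm:algebra}
If $\str T$ is a core of unbounded width, then there are a closed set $B\subseteq T$, an Abelian group $M$ with $|M|\ge2$, and a surjection $\varphi:B\to M$ such that:
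\begin{enumerate}\itemsep=0pt
\item for every idempotent polymorphism $p$ there are endomorphisms $r_i$ of $M$, with sum the identity, such that $\varphi(p(u_1,u_2,\dots))=\sum_ir_i\varphi(u_i)$ for all $u_i\in B$;
\item either $|M|=2$, or $x-y+z$ is among the operations induced on $M$ in this way;
\item no proper subset of $M$ with more than one element is preserved by all the induced operations.
\end{enumerate}
\end{theorem}

In algebraic terms, the idempotent polymorphisms generate a variety that admits the unary or the affine type, by Barto and Kozik~\cite{BK}. By Valeriote \cite[Proposition~3.1]{Val}, some subalgebra then has a strictly simple quotient of one of these types. By Szendrei's classification~\cite{Sze}, this quotient is a two-element set with projections or an affine algebra.

Replace $B$ by a minimal closed subset on which $\varphi$ is still onto. By condition 3, $\varphi$ is now constant on every proper closed subset of $B$. A consistent family can detect the constants of $\str T$ only up to an automorphism, and the next lemma shows that this does no harm.

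\begin{lemma}\label{lem:invariance}
Let $\alpha$ be an automorphism of $\str T$, and let $u_1,\dots,u_4$ be elements of $B$ whose images under $\alpha$ are in $B$.
\begin{enumerate}\itemsep=0pt
\item If $\varphi(u_1)\ne\varphi(u_2)$, then $\alpha(B)=B$.
\item $\varphi(u_1)=\varphi(u_2)$ if and only if $\varphi(\alpha u_1)=\varphi(\alpha u_2)$.
\item If $\varphi(u_1)+\varphi(u_2)=\varphi(u_3)+\varphi(u_4)$, then the same holds for $\alpha u_1,\dots,\alpha u_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi(u_1)\ne\varphi(u_2)$, and that $\alpha u_1$ and $\alpha u_2$ lie in a closed set $K$. Then $\varphi$ is not constant on the closed set $B\cap\alpha^{-1}(K)$, so $\alpha(B)\subseteq K$. Taking $K=B$ gives 1. The fibers of $\varphi$ are closed and smaller than $B$, so $K$ cannot be a fiber. This gives one direction of 2, and the other follows by using $\alpha^{-1}$.

If all $\varphi(u_i)$ are equal, 3 follows from 2. Otherwise, by 1 and 2, $\alpha$ permutes $B$ and induces a permutation $\bar\alpha$ of $M$. It suffices to show that $\bar\alpha$ preserves $x-y+z$. This is clear if $|M|=2$. If not, let $p$ induce $x-y+z$. The conjugate of $p$ by $\alpha$ is an idempotent polymorphism, so
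\[\bar\alpha^{-1}(\bar\alpha x-\bar\alpha y+\bar\alpha z)=r_1x+r_2y+r_3z\]
for endomorphisms with $r_1+r_2+r_3=1$. Setting $y=z=0$ gives $r_1=1$, and setting $x=y=0$ gives $r_3=1$. Thus $r_2=-1$, as needed.
\end{proof}

Fix $a,b\in B$ with $\varphi(a)\ne\varphi(b)$, and put
\[w_1=(b,a,a),\qquad w_2=(a,b,a),\qquad w_3=(a,a,b),\qquad w_4=(b,b,a).\]
Apply Lemma~\ref{lem:circuit} to $P=\{w_1,w_2,w_3\}$ on $\{a,b\}$, with $s=3j+3$. For $\sigma:Z\to\{a,b\}$ we build $\str I_\sigma$ from copies of $\str T^3$, as in the indicator construction of~\cite{JCG}. Take the disjoint union of the set $T$, the set $\Nat$, and one copy of $\str T^3$ for each triple $e_z$. In the copy for $e_z$, identify each $(t,t,t)$ with $t\in T$, and identify $w_1,w_2,w_3$ with $x_z,y_z,z$. Finally, identify each $z\in Z$ with $\sigma(z)\in T$. The relations are the images of the relations of the copies. Write $\gamma_z:\str T^3\to\str I_\sigma$ for the homomorphism onto the copy for $e_z$.

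Every $\str I_\sigma$ contains the finite set $X=T\cup\{0,\dots,n-1\}$. The next two lemmas complete the proof of Theorem~\ref{thm:negative}.

\begin{lemma}
Every $\str I_\sigma$ is $(j,j)$-consistent.
\end{lemma}

\begin{proof}
We give each element a \emph{support} in $\Nat$, and a value $f^*$ under each $f\in\Ff_\sigma$ that is defined on this support. An element $t\in T$ has empty support and value $t$. A vertex $x\notin Z$ has support $\{x\}$ and value $f(x)$. Any other element is $\gamma_z(t_1,t_2,t_3)$ for a unique $z$ and $(t_1,t_2,t_3)$. Its support is the set of vertices of $e_z$, and its value is $t_i$, where $f(e_z)=w_i$. Since $f$ agrees with $\sigma$, if $f(e_z)=w_i$ then $f^*\gamma_z$ is the $i$-th projection on all of $T^3$, and hence a homomorphism.

Consider all maps $f^*|_Y$, where $|Y|\le j$ and the domain of $f$ is the union of the supports of the elements of $Y$. They inherit from $\Ff_\sigma$ the closure under restrictions and the extension property. A tuple of a relation inside $Y$ is the image under some $\gamma_z$ of a tuple of that relation in $\str T^3$. As $s=3j+3$, we can extend $f$ to $e_z$, which shows that $f^*$ preserves the tuple.
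\end{proof}

\begin{lemma}
Let $\str U$ be $(2,2d^3)$-consistent or $(4,d^3)$-consistent. If homomorphisms $h:\str I_\sigma\to\str U$ and $h':\str I_\tau\to\str U$ agree on $X$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Let $\Ff$ be the consistent family. We may assume that it is closed under composition with automorphisms of $\str T$. Let $\delta_z=h\gamma_z$, and define $\delta'_z$ in the same way from $h'$. We call these homomorphisms $\str T^3\to\str U$ \emph{cubes}. If $f\in\Ff$ is defined on the image of a cube $\delta$, then $f\delta$ is a polymorphism. As $\str T$ is a core, $f\delta=\alpha p$, where $\alpha$ is the automorphism $t\mapsto f(h(t))$ and $p$ is an idempotent polymorphism. The elements $u_i=p(w_i)$ are in $B$, and by Theorem~\ref{thm:algebra} they satisfy
\begin{align}
\varphi(u_1)+\varphi(u_2)&=\varphi(u_4)+\varphi(a),\label{eq:first}\\
\varphi(u_3)+\varphi(u_4)&=\varphi(a)+\varphi(b).\label{eq:second}
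\end{align}

Call two elements of $T$ \emph{related} if they are equal, or if some automorphism maps both into one fiber of $\varphi$. This relation is invariant under automorphisms. By Lemma~\ref{lem:invariance}, two elements of $B$ are related exactly when they lie in the same fiber. Call $f\in\Ff$ \emph{normal} if $f(h(a))=a$ and $f(h(b))=b$. Normal maps exist: extend the empty map to the image of a cube and compose with $\alpha^{-1}$.

We prove, by induction on $z$, that every normal $f$ defined on $h(z)$ and $h'(z)$ sends them to related elements. For $z\in Z$ every normal map is defined on them, with values $\sigma(z)$ and $\tau(z)$. As $a$ and $b$ are not related, this will give $\sigma=\tau$. For $z<n$ we have $h(z)=h'(z)$, so let $z\ge n$.

\emph{Case 1: $\Ff$ is $(2,2d^3)$-consistent.} In this case we run the induction for all $f$, normal or not. Restrict $f$ to $\{h(z),h'(z)\}$ and extend it to the union of the images of $\delta_z$ and $\delta'_z$. This gives polymorphisms $\alpha p$ and $\alpha p'$, with the same $\alpha$ because $h$ and $h'$ agree on $T$. By induction, $p(w_i)$ and $p'(w_i)$ are related for $i=1,2$, so they lie in the same fiber. By \eqref{eq:first} and \eqref{eq:second}, so do $p(w_3)$ and $p'(w_3)$. Their images under $\alpha$ are $f(h(z))$ and $f(h'(z))$, which are therefore related.

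\emph{Case 2: $\Ff$ is $(4,d^3)$-consistent.} Now two cubes need not fit in one domain, so we first extract what a single cube says.

\begin{claim}\label{claim:normal}
Let $f$ be normal, let $\delta$ be a cube, and put $u_i=f(\delta(w_i))$ where this is defined. Then $u_i\in B$, and each of \eqref{eq:first} and \eqref{eq:second} holds if its terms are defined.
\end{claim}

\begin{proof}
Restrict $f$ to $\{\delta(w_i),h(a),h(b)\}$ and extend it to the image of $\delta$. In the resulting polymorphism $\alpha p$, the automorphism $\alpha$ fixes $a$ and $b$. So $\alpha(B)=B$ by Lemma~\ref{lem:invariance}, and $u_i=\alpha p(w_i)\in B$.

Each equation involves at most four elements of the image of $\delta$, counting $h(a)$ and $h(b)$. Restrict $f$ to these and extend it to the image of $\delta$, obtaining a new $\alpha p$. The four values of $p$ lie in $B$ and satisfy the equation. Their images under $\alpha$ are the values of $f$, which also lie in $B$. Now apply part 3 of Lemma~\ref{lem:invariance}.
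\end{proof}

Let $f$ be normal and defined on $h(z)$ and $h'(z)$, and put $v=\delta_z(w_4)$ and $v'=\delta'_z(w_4)$. Restrict $f$ to $\{h(z),h'(z),h(a),h(b)\}$ and extend it to $v$ and $v'$, obtaining $f_1$. Restrict $f_1$ to $\{v,v',h(a),h(b)\}$ and extend it to the images of $x_z$ and $y_z$ under $h$ and $h'$, obtaining $f_2$. The domains have size at most $8\le d^3$, and both maps are normal. Apply Claim~\ref{claim:normal} to both cubes. By induction and \eqref{eq:first} for $f_2$, the values of $v$ and $v'$ lie in the same fiber. By \eqref{eq:second} for $f_1$, so do the values of $h(z)$ and $h'(z)$.
\end{proof}

\section{Optimality}\label{sec:optimal}

We now examine the range~\eqref{eq:range}. We use three standard facts \cite{FV,LZ}. A template with a majority polymorphism has bounded width. Bounded width passes to relations that are definable by primitive positive formulas, such as projections. Neither 1-in-3 satisfiability nor linear equations over a finite field have bounded width.

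\subsection{The case $k=1$}

This case corresponds to monadic Datalog, and the following is essentially known (compare~\cite{BD}).

\begin{proposition}
The class $\cons_{1,l}(\str T)$ is homogenizable for all $\str T$ and $l$.
\end{proposition}

\begin{proof}
Use unary relations to give each element exactly one \emph{list}, a non-empty subset of $T$. Call a structure with lists \emph{bad} if it is connected, has at most $l$ elements, and has an element $x$ and a value $u$ in its list such that no list-respecting homomorphism to $\str T$ sends $x$ to $u$. A finite structure is $(1,l)$-consistent if and only if it can be given lists so that no bad structure maps homomorphically to it. There are finitely many bad structures, so the class that forbids them is the reduct of an amalgamation class~\cite{HN}. The members of the latter in which each element has exactly one list again form an amalgamation class.
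\end{proof}

\subsection{The bound $d^3$}

\begin{proposition}
For every $d\ge2$ there is a template $\str T$ with $d$ elements and unbounded width such that $\cons_{k,l}(\str T)$ is homogenizable whenever $2\le k\le l$ and $3\le l<d^3$.
\end{proposition}

\begin{proof}
Let $\str T$ have domain $[d]$ and one relation $Q$, with coordinates indexed by $[d]^3$, that consists of the three projections $\pi_i:[d]^3\to[d]$. On the coordinates $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ it is the 1-in-3 relation, so the width is unbounded. Let $\str T'$ have instead the three relations $Q_i=Q\setminus\{\pi_i\}$. Any majority operation preserves a relation with two tuples, so $\str T'$ has bounded width.

A tuple of $\str I^{(l)}$ has equal entries in two distinct coordinates. Some $\pi_i$ separates these coordinates, so no assignment sends the tuple to $\pi_i$. Move each tuple to such a $Q_i$, and call the result $\str I'$. Partial homomorphisms from $\str I^{(l)}$ to $\str T$ are the same as those from $\str I'$ to $\str T'$. Theorem~\ref{thm:barto} for $\str T'$ now gives~\eqref{eq:visible}, and we saw that this class is homogenizable.
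\end{proof}

\subsection{The factor two}

The largest prime below $d$ is $(1-o(1))d$. So the next result shows that, for $k=2$, the constant in the bound $2d^3$ cannot be reduced.

\begin{proposition}
For every prime $p$ there is a template $\str T$ with $p$ elements and unbounded width such that $\cons_{2,l}(\str T)$ is homogenizable for $l=2p^3-p^2-1$.
\end{proposition}

\begin{proof}
Let $W=\mathbb F_p^3$ and $\one=(1,1,1)$. The template has domain $\mathbb F_p$ and one relation $Q$, with coordinates indexed by $W$, that consists of the linear forms $\lambda$ with $\lambda(\one)=1$. Both $x+y=z$ and $x=1$ are projections of $Q$, so the width is unbounded. We view the tuples of $Q$ in an instance $\str I$ as maps $c:W\to I$, and call them \emph{constraints}.

Let $\Omega$ be the set of polynomials $\alpha X_i+\beta$, with $\alpha,\beta\in\mathbb F_p$ and $i\in\Nat$. A \emph{plane} is an injection $g:W\to\Omega$ with $g(\alpha w+\beta\one)=\alpha g(w)+\beta$ for all $\alpha,\beta,w$. In a plane, $g(w)$ and $g(w')$ have different indeterminates whenever $w,w',\one$ are linearly independent. A \emph{model} of $\str I$ is a map $v:I\to\Omega$ such that, for all constraints $c$ and $c'$:
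\begin{enumerate}\itemsep=0pt
\item $vc$ is a plane, or it is linear and sends $\one$ to $1$;
\item if $vc$ and $vc'$ are planes, and $c$ and $c'$ share more than $p^2$ elements, then $vc'=vc\theta$ for a linear automorphism $\theta$ of $W$ (which then fixes $\one$).
\end{enumerate}

\begin{claim}
A finite instance is $(2,l)$-consistent if and only if it has a model.
\end{claim}

\begin{proof}
Given a model $v$, take the partial homomorphisms on at most $l$ elements that arise from $v$ by evaluating the indeterminates. Every evaluation satisfies the constraints on which $v$ is linear. Within a set of size at most $l$, any two of the other constraints share more than $p^2$ elements, so an evaluation that satisfies one satisfies all. One such constraint can be satisfied with any prescribed values for two indeterminates. Hence the family is $(2,l)$-consistent.

Conversely, take the largest $(2,l)$-consistent family, and let $\Ff_Y$ be its set of members with domain $Y$. Since $x-y+z$ is a polymorphism, $\Ff_Y$ is an affine space. So $\Ff_{\{x,y\}}$ is either $\Ff_{\{x\}}\times\Ff_{\{y\}}$ or the graph of an affine bijection of $\mathbb F_p$, and these bijections compose because $l\ge3$. Thus there is $v:I\to\Omega$ such that each $\Ff_{\{x,y\}}$ is the set of evaluations of $(v(x),v(y))$.

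For a constraint $c$, the maps $fc$ with $f\in\Ff_{c(W)}$ form an affine subspace of $Q$. If it is all of $Q$, then $vc$ is a plane. Otherwise it has dimension at most one. Then $vc$ has at most one indeterminate and all its evaluations are in $Q$, so it is linear and sends $\one$ to $1$.

In the situation of condition 2, the set $Y=c(W)\cup c'(W)$ has size at most $l$, and both $f\mapsto fc$ and $f\mapsto fc'$ map $\Ff_Y$ onto $Q$. More than $p^2$ vectors span $W$, so each of $fc$ and $fc'$ determines the other. The affine functions on $Q$ are exactly the maps $\lambda\mapsto\lambda(w)$. So there is a linear automorphism $\theta$ with $fc'=fc\theta$ for all $f\in\Ff_Y$, and hence $vc'=vc\theta$.
\end{proof}

Fix a model $v$ of $\str I$. A \emph{frame} is a tuple $\bar y$ of $p^2+1$ distinct elements of a constraint $c$ for which $vc$ is a plane. A \emph{term} is either an element $x$, with value $v(x)$, or a frame $\bar y$ together with coefficients $\kappa_i\in\mathbb F_p$, with value $vc\bigl(\sum_i\kappa_ic^{-1}(y_i)\bigr)$. By condition 2 and the injectivity of planes, this value does not depend on $c$. Expand $\str I$ by finitely many relations that record which tuples are frames and which equations $t=\alpha t'+\beta$ hold between values of terms. Let $\Cc^+$ be the class of induced substructures of all such expansions. By the claim, its reduct is $\cons_{2,l}(\str T)$.

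To prove amalgamation, it suffices to consider instances $\str I$ and $\str I'$, with models $v$ and $v'$, whose expansions agree on $A=I\cap I'$. The terms over $A$ satisfy the same equations on both sides. After permuting the indeterminates of $v'$ and applying an invertible affine substitution to each, these terms have the same values on both sides.

Then $v\cup v'$ is a model of the free amalgam. Only condition 2, for $c$ from $\str I$ and $c'$ from $\str I'$, needs checking. These constraints share a frame $\bar y$ in $A$, so
\[vc\Bigl(\sum_i\kappa_ic^{-1}(y_i)\Bigr)=v'c'\Bigl(\sum_i\kappa_ic'^{-1}(y_i)\Bigr)\quad\text{for all }\kappa.\]
Both sums are linear surjections onto $W$ as functions of $\kappa$, and planes are injective, so the required $\theta$ exists. Finally, a frame of $\str I'$ that lies in $I$ lies in $A$, and so it is already a frame of $\str I$. The same holds with the two sides exchanged. Hence both expansions embed into the expansion of the free amalgam.
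\end{proof}

\section{Conclusion}

Bounded width is characterized by the homogenizability of the consistent instances, for every finite template and with no appeal to pp-interpretations. In the range~\eqref{eq:range} there is no intermediate behavior. Either unary relations turn the class into a free amalgamation class, or the class has no countable universal structure. The threshold on $l$ is exact for $k\ge4$ and asymptotically exact for $k=2$. For $k=3$ we know only that it lies between $d^3$ and $2d^3$.

Theorem~\ref{thm:necessary} is a necessary condition only, and we do not give a characterization of all homogenizable classes. We also leave open whether one can decide, for given $\str T$, $k$ and $l$ below the threshold, if $\cons_{k,l}(\str T)$ is homogenizable.

\end{document}
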